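\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\Hi{\mathcal H}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\carre{\hfill $\Box$}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]

\title{Bound states of any number of magnons\\ for the ferromagnetic Heisenberg chain of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $m$-magnon spectrum of the ferromagnetic Heisenberg chain of spin $S$. We prove that, for every $S$, every $m\geq 2$ and every nonzero quasi-momentum $k$, there is a bound state strictly below the continuum. For $S=1/2$ these states are Bethe's strings, whereas for $S\geq 1$ no exact solution is available. With an easy-axis anisotropy, however small, the result holds for $k=0$ as well. We also show that in the isotropic chain the energy of the lowest bound state is asymptotic to $16S^3\sin^2(k/4S)/m$ as $m\to\infty$, which is the dispersion law of the Landau-Lifshitz soliton.
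\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We consider the ferromagnetic Heisenberg chain of spin $S\in\{\frac12,1,\frac32,\dots\}$,
\be
\tag{HF}
H_0=\sum_{z\in\Z}\big(S^2-{\bf S}_z\cdot{\bf S}_{z+1}\big),
\ee
in the representation built on the state with all spins up. This is the basic model for magnetic chains with ferromagnetic exchange. Let $n_z=S-S^3_z$ be the number of magnons at the site $z$. The total number $m=\sum_z n_z$ is conserved. Throughout the paper we set
$$p\equiv 2S .$$
A configuration of $m$ magnons is a point of
$$\X_m\equiv\{x=(x_1\leq\dots\leq x_m)\in\Z^m,\ n_z(x)\leq p\ \text{for all } z\},$$
where $n_z(x)$ is the number of coordinates equal to $z$.

In order to include anisotropic chains, we allow an attractive pair potential and work with
$$H\equiv H_0-U,\qquad U(x)\equiv\sum_{i<j}V(x_j-x_i).$$
Here $V:\{0,1,2,\dots\}\to[0,\infty)$ has finite support, and $V(0)=0$ by convention if $S=1/2$. The isotropic chain is $V\equiv0$. The easy-axis chain
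\be
\label{xxz}
-\sum_z\big(S^1_zS^1_{z+1}+S^2_zS^2_{z+1}+\Delta S^3_zS^3_{z+1}\big)-\delta\sum_z(S^3_z)^2,\qquad \Delta\geq1,\quad\delta\geq0,
\ee
corresponds, up to a constant in each sector, to $V(1)=\Delta-1$ and (when $S\geq1$) $V(0)=2\delta$.

We write an $m$-magnon state as $\sum_x\sqrt{w(x)}f(x)|x\rangle$, where $|x\rangle$ is the usual orthonormal basis and
$$w(x)\equiv\prod_z\binom{p}{n_z(x)}.$$
An {\it edge} is a pair $(x,x')$ of points of $\X_m$ such that $x'$ is obtained by adding $1$ to one coordinate of $x$. If this moves a magnon from $z$ to $z+1$, the {\it conductance} of the edge is
\be
\label{cond}
c(x,x')\equiv\tfrac12\,w(x)\,n_z(x)\big(p-n_{z+1}(x)\big)=\tfrac12\,w(x')\,n_{z+1}(x')\big(p-n_z(x')\big).
\ee
In a sum over edges, $f$ and $f'$ stand for $f(x)$ and $f(x')$. The matrix elements of the spin operators give
\be
\label{form}
\|f\|^2=\sum_x w|f|^2,\qquad \langle f,Hf\rangle=\sum_{\rm edges}c\,|f'-f|^2-\sum_x wU|f|^2 .
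\ee
The conductances of the edges containing $x$ add up to at most $pm\,w(x)$, so $H$ is bounded in each sector.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The quasi-momentum and the continuum threshold}

Let $x+1$ denote the translate of $x$ by one site. For $k\in\R/2\pi\Z$, let $\Hi_m(k)$ be the space of functions on $\X_m$ with
$$f(x+1)=e^{ik}f(x)$$
and finite norm. {\it From now on, all sums over configurations or edges are taken modulo translations.} With this convention, \eqref{form} defines the fibre $H_m(k)$ of $H$ at quasi-momentum $k$. Multiplication by $e^{-ikx_1}$ turns the $H_m(k)$ into a norm continuous family on a fixed space. Hence
$$E_m(k)\equiv\inf\sigma(H_m(k))$$
is continuous in $k$. It is even, by complex conjugation, and $E_1(k)=p(1-\cos k)$. For $m\geq2$, the lowest energy of two clusters far away from each other is
$$\Sigma_m(k)\equiv\min\big\{E_{m_1}(k_1)+E_{m_2}(k_2),\ m_1+m_2=m,\ m_1,m_2\geq1,\ k_1+k_2=k\big\}.$$
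The following version of the HVZ theorem is standard (see \cite{CFKS}, and \cite{KM} for lattice Schr\"odinger operators). We include its short proof in section \ref{sechvz}.

\begin{proposition}
\label{hvz}
For $m\geq2$, we have $\inf\sigma_{\rm ess}(H_m(k))=\Sigma_m(k)$. In particular $E_m(k)\leq\Sigma_m(k)$. If the inequality is strict, then $E_m(k)$ is an isolated eigenvalue of finite multiplicity, and its eigenfunctions satisfy $e^{a(x_m-x_1)}f\in\Hi_m(k)$ for some $a>0$.
\end{proposition}

When $E_m(k)<\Sigma_m(k)$, we say that there is an {\it $m$-magnon bound state} at quasi-momentum $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Existence of the bound states}

For $S=1/2$ and $V\equiv0$, H. Bethe \cite{Be} found bound states for every $m\geq 2$ and every $k\neq0$, with energy $(1-\cos k)/m$. We refer to \cite{BT} for the complete spectral resolution, and to \cite{NSS} for the corresponding droplets of the spin $1/2$ easy-axis chain. For $S\geq1$, the Bethe ansatz does not apply to (HF). The case $m=2$ reduces to a one-body problem, and was solved in 1963 by M. Wortis \cite{Wo} and J. Hanus \cite{Han}. Three-magnon bound states have been computed by means of integral equations \cite{MK}, of the recursion method \cite{SLL} and of exact diagonalization \cite{WK}; see also \cite{Bi} for an analytic study of three-magnon wave functions when $S=1$. For larger $m$, bound states are expected on semiclassical grounds \cite{KIK}, \cite{Hal}, and they are seen numerically in the easy-axis chain of spin $1$ \cite{SLC}.

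The rigorous results that we know for $S\geq1$ and general $m$ need a large anisotropy, see the work of C. Fischbacher \cite{Fi}. There are also existence theorems for lattice particles with a free kinetic energy and attractive pair potentials, \cite{DLK}, \cite{KM}. They do not cover (HF), where there is no potential and the whole interaction lies in the dependence of \eqref{cond} on the occupation numbers. To our knowledge, the question whether Bethe's bound states persist for all $m$ when $S\geq1$ has remained open. Our main result answers it.

\begin{theorem}
\label{main}
Let $S\geq1/2$, $m\geq2$ and $k\in\R/2\pi\Z$. Assume that $k\neq0$ or that $V\not\equiv0$. Then
$$E_m(k)<\Sigma_m(k).$$
Consequently, there is an exponentially localized $m$-magnon bound state at quasi-momentum $k$.
\end{theorem}

\begin{remark}\rm
The assumption is necessary. If $V\equiv0$, then $H\geq0$ and $E_1(0)=0$, so that $E_m(0)=\Sigma_m(0)=0$ by Proposition \ref{hvz}. A function of zero energy is constant, and is not normalizable for $m\geq2$.
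\end{remark}

Using the splitting $(m_1,k_1)=(1,0)$ for $(i)$, and the continuity in $k$ for $(ii)$, we obtain the following consequences.

\begin{corollary}
$(i)$ For the isotropic chain and $k\neq0$, the sequence $E_m(k)$ is strictly decreasing in $m$.\\
$(ii)$ For the chain \eqref{xxz} with $\Delta>1$, or with $\delta>0$ and $S\geq1$, and for every $m\geq2$, the droplet band $k\mapsto E_m(k)$ satisfies $\min_k\big(\Sigma_m(k)-E_m(k)\big)>0$.
\end{corollary}

As in Zhislin's theorem on atoms \cite{Zh}, we argue by induction on $m$, and we have to show that the two clusters which realize $\Sigma_m(k)$ attract each other. For $k\neq0$, their wave functions are complex and the Perron-Frobenius theorem gives no information. We do not symmetrize their product. Instead, we keep all the magnons of one cluster to the left of those of the other. The energy of this state is an explicit sum of contact terms. The minimality of the clusters gives a sign to the terms which involve phases, and the remaining ones are handled by the log-concavity of the binomial coefficients.

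%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Many magnons and the Landau-Lifshitz soliton}

The classical continuum limit of (HF) is the Landau-Lifshitz equation. Its soliton with $m$ spin deviations and momentum $k$ has energy $16S^3\sin^2(k/4S)/m$, see J. Tjon and J. Wright \cite{TW}. For $S=1/2$, this is exactly Bethe's formula. This coincidence led to the prediction that the soliton describes the bound states of many magnons for every spin, see A. Kosevich, B. Ivanov and A. Kovalev \cite{KIK} and F. D. M. Haldane \cite{Hal}. We prove it for the lowest branch, with $S$ fixed.

\begin{theorem}
\label{soliton}
Let $V\equiv0$ and $S\geq1$. There exists $K$, depending only on $S$, such that for all $m\geq1$ and $|k|\leq\pi$,
$$\Big|\,E_m(k)-\frac{16S^3}{m}\sin^2\Big(\frac{k}{4S}\Big)\Big|\leq\frac{K}{\sqrt m}\cdot\frac{16S^3}{m}\sin^2\Big(\frac{k}{4S}\Big).$$
\end{theorem}

The soliton law has period $4\pi S$ in $k$, whereas $E_m$ has period $2\pi$. The proof reflects this: on states of low energy, the translation has an approximate root of order $2S$.

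%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The essential spectrum (proof of Proposition \ref{hvz})}
\label{sechvz}

Let $\chi$ be a real, bounded, translation invariant function on $\X_m$. Expanding the squares in \eqref{form} gives the localization formula
\be
\label{ims}
\langle\chi f,H\chi f\rangle=\Re\langle\chi^2f,Hf\rangle+\sum_{\rm edges}c\,(\chi'-\chi)^2\,\Re(\bar ff').
\ee

Let $m=m_1+m_2$. We regard $\X_{m_1}\times\X_{m_2}$ as a product graph, with weights $w(x)w(y)$ and conductances $c(x,x')w(y)$ and $w(x)c(y,y')$. It carries the operator $H_\otimes=H\otimes1+1\otimes H$, which we consider on functions such that $F(x+1,y+1)=e^{ik}F(x,y)$. The Fourier series $\sum_l e^{-ilq}F(x+l,y)$ shows that $H_\otimes$ is the direct integral over $q$ of $H_{m_1}(q)\otimes1+1\otimes H_{m_2}(k-q)$. Therefore
$$\inf\sigma(H_\otimes)=\min_q\big(E_{m_1}(q)+E_{m_2}(k-q)\big).$$
Set
$$d(x,y)\equiv y_1-x_{m_1}.$$
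On functions supported in $\{d\geq R\}$, with $R\geq2$ larger than the range of $V$, the forms of $H_\otimes$ and of $H_m(k)$ coincide.

Choose the optimal $m_1$, and a finitely supported $F$ whose Rayleigh quotient for $H_\otimes$ is close to $\Sigma_m(k)$. The functions $F(x,y-l)$, for large and widely spaced $l$, have the same Rayleigh quotient for $H_m(k)$, and are mutually orthogonal both for the scalar product and for the form. Hence $\inf\sigma_{\rm ess}(H_m(k))\leq\Sigma_m(k)$.

Conversely, take functions $\chi_0,\dots,\chi_{m-1}$ of the gaps $x_{j+1}-x_j$ such that $\sum\chi_j^2=1$, each $\chi_j$ varies by at most $K/R$ along an edge, $\chi_0$ vanishes if some gap exceeds $2R$, and, for $j\geq1$, $\chi_j$ vanishes if $x_{j+1}-x_j<R$. Summing \eqref{ims} over $j$ yields
\be
\label{persson}
H_m(k)\geq\Sigma_m(k)-KR^{-2}-K\chi_0^2 ,
\ee
with $K$ independent of $R$. Since $\chi_0$ has finite rank, this gives $\inf\sigma_{\rm ess}(H_m(k))\geq\Sigma_m(k)$.

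Finally, let $Hf=Ef$ with $E<\Sigma_m(k)$, and let $\chi=\exp(a\min(x_m-x_1,N))$ with $0<a\leq1$. By \eqref{ims}, we have $\langle\chi f,(H-E)\chi f\rangle\leq Ka^2\|\chi f\|^2$. For $R$ large and $a$ small, \eqref{persson} then bounds $\|\chi f\|$ by a constant times $\|\chi_0\chi f\|$, which is bounded independently of $N$. We let $N\to\infty$. \carre

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sign conditions for the minimizers}
\label{secsign}

By a {\it minimizer} in $\Hi_m(k)$ we mean a normalized eigenfunction with eigenvalue $E_m(k)$. Let $x^*\equiv(-x_m,\dots,-x_1)$. The map $(Jf)(x)=\overline{f(x^*)}$ is an antiunitary involution of $\Hi_m(k)$ which commutes with $H$. If $f$ is a minimizer, then $f+Jf$ and $i(f-Jf)$ are invariant under $J$, and one of them is not zero. Thus, whenever a minimizer exists, there is a {\it symmetric} one, that is one with $Jf=f$. Its left end is the mirror image of its right end, and it suffices to describe the latter.

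Let $f$ be a symmetric minimizer. We denote by $n(x)$ the number of magnons on the last occupied site $x_m$, and set
$$A_n\equiv\sum_{n(x)=n}w|f|^2,\qquad\text{so that}\quad\sum_{n=1}^pA_n=1 .$$
An edge $(x,x')$ is said to be of {\it type $j$} if the moving magnon lands on the last occupied site of $x'$, and $n(x')=j$. The edges of type $1$ are those which move the coordinate $x_m$. Along an edge of type $j\geq2$, $n$ goes from $j-1$ to $j$. The edges which have no type change neither $x_m$ nor $n$. For $1\leq j\leq p$ we define
$$D_j\equiv\sum_{\text{type }j}c\,|f'-f|^2,\qquad C_j\equiv\sum_{\text{type }j}c\,\Re(\bar ff'),\qquad X_j\equiv\sum_{\text{type }j}c\,|f'|^2 .$$
We write $C_1=\sum_nC_{1,n}$, where $C_{1,n}$ collects the edges of type $1$ with $n(x)=n$.

Every $x$ is the origin of exactly one edge of type $1$, with conductance $\frac p2n(x)w(x)$. Every $x'$ with $n(x')=j$ is the end of at most one edge of type $j$, with conductance at most $\frac p2jw(x')$. Hence
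\be
\label{norms}
\sum_{\text{type }1,\ n(x)=n}c\,|f|^2=\frac p2\,nA_n,\qquad X_j\leq\frac p2\,jA_j,\qquad D_1=X_1+\frac p2\sum_nnA_n-2C_1 .
\ee

\begin{lemma}
\label{sign}
Let $f\in\Hi_m(k)$ be a symmetric minimizer.\\
$(i)$ For $2\leq j\leq p$, we have $C_j+\sum_{n\geq j}C_{1,n}\geq0$.\\
$(ii)$ If $m\geq2$, then $C_1\geq0$. If $m=1$, then $C_1=\frac p2\cos k$.\\
$(iii)$ We have $D_1>0$, unless $m=1$ and $k=0$.
\end{lemma}

\noindent{\it Proof.} Since $H-E_m(k)\geq0$ and $(H-E_m(k))f=0$, formula \eqref{ims} gives
$$\sum_{\rm edges}c\,(\chi'-\chi)^2\,\Re(\bar ff')\geq0$$
for every real, bounded, translation invariant $\chi$.

For $(i)$, take the indicator function of $\{n(x)\geq j\}$. It changes exactly along the edges of type $j$, and along the edges of type $1$ with $n(x)\geq j$.

For $(ii)$ with $m\geq2$, take $\chi=(-1)^{x_m-x_1}$. It changes sign exactly along the edges which move $x_m$ or $x_1$. The second family is the mirror image of the first one, so the sum equals $8C_1$. For $m=1$ we have $f(x)=\pm e^{ikx}/\sqrt p$, and the computation is direct.

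If $D_1=0$, then $f$ does not change when $x_m$ is increased. For $m\geq2$, this operation produces infinitely many configurations which are distinct modulo translations. As $w\geq1$, we would get $f=0$. For $m=1$, we have $D_1=p(1-\cos k)$. This proves $(iii)$. \carre\\

For a single magnon, $C_1$ may be negative. The next lemma shows that this does not happen in an optimal splitting of three or more magnons.

\begin{lemma}
\label{single}
Let $r\geq2$. Assume that $\Sigma_{r+1}(k)=E_1(q)+E_r(k-q)$ and that there is a minimizer $g\in\Hi_r(k-q)$. Then $\cos q\geq0$.
\end{lemma}

\noindent{\it Proof.} Let $Z\equiv\sum_{\rm edges}c\,\bar gg'$. Since $2|\bar gg'|\leq|g|^2+|g'|^2$, we have $2|Z|\leq pr$. For $\varphi\in\R$, the function $e^{i\varphi(y_1+\dots+y_r)}g(y)$ belongs to $\Hi_r(k-q+r\varphi)$, has norm one, and has energy $E_r(k-q)+2\,\Re((1-e^{i\varphi})Z)$. By the definition of $\Sigma_{r+1}(k)$, the function
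$$\varphi\mapsto-2\,\Re(e^{i\varphi}Z)-p\cos(q-r\varphi)$$
therefore has a minimum at $\varphi=0$. Its first two derivatives give
$$2\,\Im Z=pr\sin q,\qquad 2\,\Re Z\geq-pr^2\cos q .$$
If $\cos q<0$, then $4|Z|^2\geq p^2r^2(\sin^2q+r^2\cos^2q)>p^2r^2$, a contradiction. \carre

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Binding of two clusters: proof of Theorem \ref{main}}

In this section, $f\in\Hi_{m_1}(k_1)$ and $g\in\Hi_{m_2}(k_2)$ are symmetric minimizers, and
$$m=m_1+m_2,\qquad k=k_1+k_2,\qquad E=E_{m_1}(k_1)+E_{m_2}(k_2).$$
The quantities of section \ref{secsign} are written $A_n,D_j,\dots$ for $f$, and $\tilde A_n,\tilde D_j,\dots$ for $g$. By symmetry, $\tilde A_\nu$ is also the sum of $w|g|^2$ over the configurations whose {\it first} occupied site carries $\nu$ magnons.

\subsection{The energy of the glued state}

We write a point of $\X_m$ as $(x,y)$, where $x$ consists of the first $m_1$ coordinates, so that $d=y_1-x_{m_1}\geq0$. Define
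$$\kappa(n,\nu)\equiv\frac{\binom p{n+\nu}}{\binom pn\binom p\nu},\qquad 0\leq n,\nu\leq p .$$
On $\X_{m_1}\times\X_{m_2}$, let $\theta=1$ if $d\geq1$, and $\theta=0$ if $d<0$. If $d=0$, let $\theta=\kappa(n,\nu)$, where $n$ and $\nu$ are the numbers of magnons of $x$ and of $y$ on their common site. Then $\X_m=\{\theta>0\}$ and
$$w(x,y)=\theta(x,y)\,w(x)\,w(y).$$

When $\nu\in\{1,\dots,p\}$ is fixed, we use the abbreviations
$$\kappa_j\equiv\kappa(j,\nu),\qquad\omega_j\equiv\kappa_{j-1}-\kappa_j,\qquad\lambda_j\equiv\frac{\nu\,\kappa_{j-1}}{p-j+1}\qquad(1\leq j\leq p).$$
We have
\be
\label{kappa}
\kappa_0=1,\qquad\kappa_1=\frac{p-\nu}{p(\nu+1)},\qquad\kappa_j=\frac{j}{j+\nu}\cdot\frac{p-j+1-\nu}{p-j+1}\,\kappa_{j-1}.
\ee
In particular, $\omega_j\geq0$ and $\lambda_j\geq0$. The contact terms will be
\be
\label{gamma}
\Gamma(\nu)\equiv\sum_{j=1}^p\Big[\lambda_jD_j-\omega_j(X_j-C_j)\Big]+\sum_{n=1}^p\kappa_n\Big(\frac p2\,nA_n-C_{1,n}\Big),
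\ee
and the analogous quantity $\tilde\Gamma(\nu)$ built with $g$.

For an integer $R\geq1$, let $\chi$ be the function of $d$ equal to $1$ for $d\leq1$, to $0$ for $d\geq R+1$, and affine in between. Our trial state is
$$\Phi_R\equiv\chi F\ \text{ restricted to }\X_m,\qquad\text{where}\quad F(x,y)\equiv f(x)g(y).$$
For each value of $d$, the sum of $w(x)w(y)|F|^2$ equals $1$. Hence $\Phi_R\in\Hi_m(k)$, and all the sums below converge absolutely. We also set
$$\mathcal W\equiv\sum_{(x,y)\in\X_m}w(x,y)\,|F|^2\sum_{i,j}V(y_j-x_i)\in[0,\infty).$$

\begin{lemma}
\label{glue}
We have
$$\lim_{R\to\infty}\langle\Phi_R,(H-E)\Phi_R\rangle=-\sum_{\nu=1}^p\tilde A_\nu\,\Gamma(\nu)-\sum_{n=1}^pA_n\,\tilde\Gamma(n)-\mathcal W .$$
\end{lemma}

\noindent{\it Proof.} Every edge of $\X_m$ is an edge of the product graph. If an edge of the product graph has conductance $c_\otimes$, we write its conductance in $\X_m$ as $\gamma c_\otimes$, with $\gamma=0$ if it is not an edge of $\X_m$.

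The function $F$ satisfies $H_\otimes F=EF$ pointwise. We test this equation against $\theta\chi^2F$, take the real part, and subtract the result from $\langle\Phi_R,(H-E)\Phi_R\rangle$. The terms containing $E$, $U(x)$ and $U(y)$ cancel. The potential between the two clusters gives a term which tends to $-\mathcal W$. What remains is the sum, over the edges of the product graph, of $c_\otimes$ times
\be
\label{edge}
\gamma\,|\chi'F'-\chi F|^2-\Re\Big(\overline{(\theta'\chi'^2F'-\theta\chi^2F)}\,(F'-F)\Big).
\ee
Consider first the edges $(x,y)\to(x',y)$. Let $\nu$ be the number of magnons of $y$ on the site $y_1$. There are five cases.

\smallskip
\noindent$(a)$ {\it Both ends have $d\geq1$.} Then $\theta=\theta'=\gamma=1$, and \eqref{edge} equals $(\chi'-\chi)^2\,\Re(\bar FF')$. Only the edges of type $1$ change $d$, so these edges contribute $C_1/R$ in total.

\smallskip
\noindent$(b)$ {\it Both ends have $d<0$.} Then $\theta=\theta'=\gamma=0$, and \eqref{edge} vanishes.

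\smallskip
\noindent$(c)$ {\it Both ends have $d=0$, and the magnon lands strictly to the left of $y_1$.} Then $\theta=\theta'=\gamma$ and $\chi=\chi'=1$, so \eqref{edge} vanishes.

\smallskip
\noindent$(d)$ {\it We have $d(x',y)=0$, and the magnon lands on $y_1$.} Then $(x,x')$ has some type $j$, and $\theta=\kappa_{j-1}$, $\theta'=\kappa_j$, $\chi=\chi'=1$. Before the jump, the target site carries $j-1+\nu$ magnons in $(x,y)$, but $j-1$ magnons in $x$. By \eqref{cond},
$$\gamma=\kappa_{j-1}\,\frac{p-j+1-\nu}{p-j+1}=\kappa_{j-1}-\lambda_j ,$$
and this formula correctly gives $0$ when $j+\nu>p$. Thus \eqref{edge} equals
$$-\lambda_j|F'-F|^2+\omega_j\,\Re\big(\overline{F'}\,(F'-F)\big).$$

\noindent$(e)$ {\it We have $d(x,y)=0$ and $d(x',y)=-1$.} Then $(x,x')$ has type $1$, and $\theta=\kappa_{n(x)}$, $\theta'=\gamma=0$, $\chi=1$. Thus \eqref{edge} equals
$$-\kappa_{n(x)}\,\Re\big(\bar F(F-F')\big).$$

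Take an edge of $\X_{m_1}$ which has a type and a configuration $y$, both modulo translations. Exactly one of their relative positions falls in case $(d)$. If the type is $1$, exactly one falls in case $(e)$. Summing and using \eqref{norms}, we see that these two cases contribute $-\sum_\nu\tilde A_\nu\Gamma(\nu)$.

The expression \eqref{edge} does not depend on the orientation of the edge. The reflection $(x,y)\mapsto(y^*,x^*)$ exchanges the roles of $f$ and $g$, since both are symmetric. Hence the edges which move $y$ contribute $\tilde C_1/R-\sum_nA_n\tilde\Gamma(n)$. \carre

\subsection{The sign of the contact terms}

For $1\leq n,\nu\leq p$, we define
$$t(n,\nu)\equiv\frac{pn}2\Big(2\kappa(n,\nu)-\kappa(n-1,\nu)\Big)+\frac{n\nu}4+\frac\nu4\,{\bf 1}_{n=1}.$$

\begin{lemma}
\label{contact}
If $C_1\geq0$, or if $\nu=1$, then
$$\Gamma(\nu)\geq\frac{D_1}{2p}+\sum_{n=1}^pA_n\,t(n,\nu).$$
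\end{lemma}

\noindent{\it Proof.} Since $\omega_1=1-\kappa_1$ and $\kappa_n=\kappa_1-\sum_{j=2}^n\omega_j$, the terms of \eqref{gamma} which contain $C_j$ or $C_{1,n}$ add up to
$$\sum_j\omega_jC_j-\sum_n\kappa_nC_{1,n}=(1-2\kappa_1)\,C_1+\sum_{j\geq2}\omega_j\Big(C_j+\sum_{n\geq j}C_{1,n}\Big).$$
The last sum is nonnegative by Lemma \ref{sign} $(i)$. By \eqref{kappa},
$$1-2\kappa_1-\frac\nu p=\frac{(\nu-1)(p-\nu)}{p(\nu+1)},$$
which is nonnegative, and is zero for $\nu=1$. Under either assumption, we thus have $(1-2\kappa_1)C_1\geq\frac\nu pC_1$. We now discard the terms $\lambda_jD_j$ with $j\geq2$ and use $\lambda_1=\nu/p$:
$$\Gamma(\nu)\geq\frac\nu p(D_1+C_1)+\frac p2\sum_n\kappa_n\,nA_n-\sum_j\omega_jX_j .$$
By \eqref{norms}, $2(D_1+C_1)=D_1+X_1+\frac p2\sum_nnA_n$. Therefore
$$\Gamma(\nu)\geq\frac{\nu}{2p}D_1+\sum_n\Big(\frac{n\nu}4+\frac{pn}2\,\kappa_n\Big)A_n-\Big(\omega_1-\frac\nu{2p}\Big)X_1-\sum_{j\geq2}\omega_jX_j .$$
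Since $\omega_1\geq\frac12\geq\frac\nu{2p}$, every $X_j$ has a nonpositive coefficient. We may replace it by its upper bound $\frac p2jA_j$, and the result follows. \carre

\begin{lemma}
\label{binom}
For $1\leq n,\nu\leq p$, we have $t(n,\nu)+t(\nu,n)\geq0$.
\end{lemma}

\noindent{\it Proof.} Let $s=n+\nu$, $b_j=\binom pj$ and $\varrho=b_{s-1}/(b_nb_\nu)$. The identity $jb_j=(p-j+1)b_{j-1}$, valid for all $j\geq1$, gives
$$s\,\kappa(n,\nu)=(p-s+1)\varrho,\qquad n\,\kappa(n-1,\nu)=(p-n+1)\varrho,\qquad\nu\,\kappa(\nu-1,n)=(p-\nu+1)\varrho .$$
Consequently,
$$t(n,\nu)+t(\nu,n)=-\frac s2\,p\varrho+\frac{n\nu}2+\frac\nu4\,{\bf 1}_{n=1}+\frac n4\,{\bf 1}_{\nu=1}.$$
The sequence $(b_j)$ is log-concave, so $b_1b_{s-1}\leq b_nb_\nu$, that is $p\varrho\leq1$. If $n=\nu=1$, the right-hand side is at least $-1+\frac12+\frac12=0$. If $\nu=1$ and $n\geq2$, it is at least $(n-2)/4$, and the case $n=1$, $\nu\geq2$ is symmetric. If $n,\nu\geq2$, it is at least $(n\nu-n-\nu)/2\geq0$. \carre

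\subsection{End of the proof}

Call a pair $(m,k)$ {\it admissible} if $m=1$, or $k\neq0$, or $V\not\equiv0$. We argue by induction on $m$. Let $(m,k)$ be admissible with $m\geq2$, and assume that the theorem holds for fewer magnons. By Proposition \ref{hvz}, every admissible pair with fewer than $m$ magnons then has a minimizer (this is obvious for one magnon).\\

\noindent{\bf Step 1.} The minimum $\Sigma_m(k)$ is attained by two admissible pairs.

Take an optimal splitting, and suppose for instance that $(m_1,k_1)$ is not admissible. Then $V\equiv0$, $m_1\geq2$, $k_1=0$ and $k_2=k\neq0$. We have $E_{m_1}(0)=E_1(0)=0$. Applying the inequality of Proposition \ref{hvz} $m_1-1$ times, we get
$$E_1(0)+E_{m-1}(k)\leq E_{m_2}(k)=\Sigma_m(k).$$
Hence the splitting into $(1,0)$ and $(m-1,k)$ is also optimal, and these two pairs are admissible.\\

We fix such a splitting and symmetric minimizers $f$ and $g$, so that $E=\Sigma_m(k)$.\\

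\noindent{\bf Step 2.} We have
\be
\label{final}
\lim_{R\to\infty}\langle\Phi_R,(H-\Sigma_m(k))\Phi_R\rangle\leq-\frac{D_1+\tilde D_1}{2p}-\mathcal W .
\ee

We check that Lemma \ref{contact} applies to every $\nu$ with $\tilde A_\nu\neq0$. If $m_2=1$, then $\nu=1$. If $m_1\geq2$, then $C_1\geq0$ by Lemma \ref{sign} $(ii)$. If $m_1=1$ and $m_2\geq2$, then $C_1=\frac p2\cos k_1\geq0$ by Lemma \ref{single}. The same holds with $f$ and $g$ exchanged. By Lemma \ref{glue}, the limit in \eqref{final} is therefore at most
$$-\frac{D_1+\tilde D_1}{2p}-\mathcal W-\sum_{n,\nu}A_n\tilde A_\nu\big(t(n,\nu)+t(\nu,n)\big),$$
and we conclude with Lemma \ref{binom}.\\

\noindent{\bf Step 3.} The right-hand side of \eqref{final} is negative.

By Lemma \ref{sign} $(iii)$, we have $D_1+\tilde D_1>0$ unless $m_1=m_2=1$ and $k_1=k_2=0$. In that case $k=0$, hence $V\not\equiv0$, and
$$\mathcal W=\frac{p-1}{2p}\,V(0)+\sum_{d\geq1}V(d)>0,$$
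by our convention on $V(0)$.\\

For large $R$, we thus have $\langle\Phi_R,(H-\Sigma_m(k))\Phi_R\rangle<0$. This gives $E_m(k)<\Sigma_m(k)$ and completes the induction. \carre

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The soliton dispersion law: proof of Theorem \ref{soliton}}

In this section $V\equiv0$ and $p\geq2$, and $K$ denotes constants which depend only on $p$. Since $E_m$ is even and $E_m(0)=0$, we may assume $0<k\leq\pi$.

\subsection{Slots and layers}

We use the usual description of a spin $S$ as $p$ symmetrized spins $1/2$, which is also familiar for the partial exclusion process \cite{SS}. Each site $z$ is divided into $p$ slots $(z,\alpha)$, $0\leq\alpha\leq p-1$, and $(z,\alpha)$ is identified with the integer $pz+\alpha$. The slots with a given $\alpha$ form the {\it layer} $\alpha$.

Let $\Y_m\equiv\{y_1<\dots<y_m\}\subset\Z^m$. The map $y\mapsto x=(\lfloor y_j/p\rfloor)_j$ sends $\Y_m$ onto $\X_m$, and $x$ has $w(x)$ preimages. To $f\in\Hi_m(k)$ we associate $\Psi(y)\equiv f(x)$. Sums over $\Y_m$ are taken modulo translations by $p$, so that $\|\Psi\|^2\equiv\sum_y|\Psi|^2=\|f\|^2$.

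An {\it $(\alpha,\beta)$-move} is a pair $(y,y')$ in which one magnon goes from a slot $(z,\alpha)$ to an empty slot $(z+1,\beta)$. The number of such moves above a given edge of $\X_m$ is $w\cdot\frac{n_z}p\cdot\frac{p-n_{z+1}}p=2c/p^2$. Hence, for all $\alpha$ and $\beta$,
\be
\label{moves}
\sum_{(\alpha,\beta)\text{-moves}}|\Psi(y')-\Psi(y)|^2=\frac{2\mathcal E}{p^2},\qquad\text{where}\quad\mathcal E\equiv\langle f,Hf\rangle .
\ee

\subsection{The lower bound}

Let $\|f\|=1$. Let $\tau_\alpha:\Y_m\to\Y_m$ shift the layer $\alpha$ by one site to the right, and let $T_\alpha\Phi\equiv\Phi\circ\tau_\alpha$. The $T_\alpha$ are commuting unitary operators on the functions such that $\Phi(y+p)=e^{ik}\Phi(y)$, and
$$T_0T_1\cdots T_{p-1}=e^{ik}.$$

\noindent{\bf Step 1.} We have $\|(T_0-1)\Psi\|^2\leq2(m+p-1)\,\mathcal E/p^3$.

Let $\ell(y)$ be the number of magnons in the layer $0$. We go from $y$ to $\tau_0y$ by $\ell(y)$ successive $(0,0)$-moves, starting with the rightmost magnon of this layer. A given move belongs to at most one such path, because $y$ is recovered by shifting back the magnons of the layer which lie to the right of the moving one. By the Cauchy-Schwarz inequality,
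$$\|(T_0-1)\Psi\|^2\leq\sum_{(0,0)\text{-moves}}\ell(y)\,|\Psi(y')-\Psi(y)|^2 .$$
Consider the $(0,0)$-moves above a given edge of $\X_m$. The two sites involved contribute $1$ to $\ell$, and any other site $z$ contributes $n_z/p$ on average. So the average of $\ell$ is at most $1+(m-1)/p$, and we conclude with \eqref{moves}.\\

\noindent{\bf Step 2.} For $\alpha\neq0$, we have $\|(T_\alpha-T_0)\Psi\|^2\leq4\mathcal E/p^2$.

Let $\sigma_z$ exchange the contents of the slots $(z,0)$ and $(z,\alpha)$, and let $\sigma=\prod_z\sigma_z$. Since $\Psi\circ\sigma=\Psi$ and $\tau_0\sigma=\sigma\tau_\alpha$, we have $T_\alpha\Psi=\Phi\circ\sigma$ with $\Phi=T_0\Psi$.

The $\sigma_z$ are commuting involutions, and the orbits of the group they generate are finite. On each orbit, joint diagonalization gives $1-\sigma\leq\sum_z(1-\sigma_z)$. Summing over the orbits modulo translations, we obtain
$$\|\Phi\circ\sigma-\Phi\|^2\leq\sum_y\sum_z|\Phi(\sigma_zy)-\Phi(y)|^2 .$$
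Now $\tau_0\sigma_z\tau_0^{-1}$ exchanges the contents of the slots $(z,\alpha)$ and $(z+1,0)$. The right-hand side is therefore twice the sum \eqref{moves} for the $(\alpha,0)$-moves.\\

\noindent{\bf Step 3.} Conclusion.

Replacing the factors of $T_0T_1\cdots T_{p-1}$ by $T_0$ one at a time, we deduce from Step 2 that
\be
\label{root}
\|(T_0^p-e^{ik})\Psi\|\leq\frac{2(p-1)}p\sqrt{\mathcal E}.
\ee
For $|\vartheta|\leq\pi$, we claim that
$$2\sin\frac k{2p}\leq|e^{i\vartheta}-1|+\frac\pi{2p}\,|e^{ip\vartheta}-e^{ik}| .$$
This is clear if $|\vartheta|\geq k/p$. Otherwise, the arc distance from $e^{ip\vartheta}$ to $e^{ik}$ is at least $k-p|\vartheta|$, so the last term is at least $k/p-|\vartheta|$, which in turn is at least $2\sin\frac k{2p}-2\sin\frac{|\vartheta|}2$.

We take the $L^2$ norm of this inequality for the spectral measure of $T_0$ in the state $\Psi$, and use Step 1 and \eqref{root}. Minimizing over $f$, we get
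$$E_m(k)\geq\frac{4p^3\sin^2(k/2p)}{\big(\sqrt{2(m+p-1)}+\pi(p-1)/\sqrt p\,\big)^2}\geq\frac{2p^3}m\sin^2\Big(\frac k{2p}\Big)\Big(1-\frac K{\sqrt m}\Big).$$
Since $p=2S$, this is the lower bound of the theorem.

\subsection{The upper bound}

We use Bethe's string \cite{Be} on the lattice of slots, with momentum $q\equiv k/p\in(0,\pi/2]$. Let
$$b\equiv\frac m2\cot\frac q2\geq\frac m2,\qquad a_j\equiv b+i\Big(\frac m2-j\Big)\quad(0\leq j\leq m),\qquad\zeta_j\equiv\log a_{j-1}-\log a_j\quad(1\leq j\leq m),$$
with the principal logarithm. Then
$$\sum_j\zeta_j=iq,\qquad|\zeta_j|\leq\frac2m,\qquad|e^{\zeta_j}-1|=\frac1{|a_j|},\qquad|a_m|^2=\frac{m^2}{4\sin^2(q/2)} .$$
The numbers $u_j\equiv|a_j|^2/|a_m|^2$ satisfy $\frac12\leq\cos^2\frac q2\leq u_j<1$ for $1\leq j<m$, and $u_m=1$. Our trial function is
$$f(x)\equiv\exp\Big(p\sum_j\zeta_jx_j\Big),$$
and it satisfies $f(x+1)=e^{ik}f(x)$. Let $\alpha_j=y_j-px_j$ be the layer of $y_j$, let $g_j=y_{j+1}-y_j$ for $j<m$, and set $g_m=\infty$. As $\sum_j\Re\zeta_j=0$, we have
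$$|\Psi(y)|^2=e^{-2Y}\prod_{j<m}u_j^{\,g_j},\qquad Y\equiv\sum_j(\Re\zeta_j)\Big(\alpha_j-\frac{p-1}2\Big),\qquad|Y|\leq p .$$
In particular $f\in\Hi_m(k)$.

Let $\mathbb E$ be the expectation for the probability measure proportional to $\prod_{j<m}u_j^{g_j}$, on $\Y_m$ modulo translations by $p$. The gaps are independent geometric variables, and $g_j>1$ with probability $u_j$. The variable $\alpha_1$ is uniform and independent of the gaps, hence the same is true of each $\alpha_j$. For $1\leq l\leq p-1$ and $j<m$,
$$\big|\mathbb E\,e^{2\pi ilg_j/p}\big|=\frac{1-u_j}{\big((1-u_j)^2+4u_j\sin^2(\pi l/p)\big)^{1/2}}\leq\varrho\equiv\big(1+8\sin^2(\pi/p)\big)^{-1/2}<1 .$$
Expanding $\alpha_j-\frac{p-1}2$ in the nontrivial characters of $\Z/p\Z$, we infer $|{\rm Cov}(\alpha_i,\alpha_j)|\leq K\varrho^{|i-j|}$. Hence $\mathbb EY=0$ and $\mathbb EY^2\leq K/m$, and therefore
\be
\label{Y}
\mathbb E\,e^{-2Y}\geq1,\qquad\mathbb E\,|e^{-2Y}-1|\leq\frac K{\sqrt m}.
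\ee

We compute the energy from \eqref{moves} with $(\alpha,\beta)=(p-1,0)$. Such a move increases by $1$ a coordinate $y_j$ with $\alpha_j=p-1$ and $g_j>1$, and it multiplies $\Psi$ by $e^{p\zeta_j}$. Moreover, $|e^{p\zeta_j}-1|\leq p\,e^{2p/m}/|a_j|$. Thus
$$E_m(k)\leq e^{4p/m}\,\frac{\mathbb E\,(e^{-2Y}G)}{\mathbb E\,e^{-2Y}},\qquad G\equiv\frac{p^4}2\sum_{j=1}^m\frac{{\bf 1}_{\alpha_j=p-1}\,{\bf 1}_{g_j>1}}{|a_j|^2}.$$
By independence,
$$\mathbb EG=\frac{p^3}2\sum_{j=1}^m\frac{u_j}{|a_j|^2}=\frac{p^3m}{2|a_m|^2}=\frac{2p^3}m\sin^2\Big(\frac k{2p}\Big).$$
Since $u_j\geq\frac12$, we also have $0\leq G\leq2p\,\mathbb EG$ everywhere. Together with \eqref{Y}, this gives $E_m(k)\leq(1+K/\sqrt m)\,\mathbb EG$, and the proof of Theorem \ref{soliton} is complete. \carre

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{About the higher branches}

Our results concern the bottom of each fibre. We have not shown that the eigenvalue $E_m(k)$ is simple, and we have not counted the eigenvalues below $\Sigma_m(k)$.

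The soliton law extends to $\pi<|k|\leq2\pi S$. After reduction modulo $2\pi$, this part of the curve gives higher branches, see \cite{Hal}. Lemmas \ref{sign} and \ref{single} rely on minimality, so they say nothing about these branches. Estimate \eqref{root} suggests that they should be distinguished by the approximate value of $T_0$. This operator is not exactly conserved when $S\geq1$, and deciding whether these branches are eigenvalues or resonances requires a different argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
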